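\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}
\newcommand{\BF}{\mathbb F}\newcommand{\BA}{\mathbb A}\newcommand{\BFQ}{\mathbf Q}
\newcommand{\CQ}{\mathcal Q}\newcommand{\CZ}{\mathcal Z}\newcommand{\CU}{\mathcal U}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}\newcommand{\CP}{\mathcal P}\newcommand{\CD}{\mathcal D}
\newcommand{\hh}{\mathbf h}\newcommand{\ve}{\varepsilon}
\newcommand{\APHL}{\textbf{(APHL)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

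\title{A nearly optimal geometric sieve for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $q$ be a non-degenerate integral quadratic form in $n$ variables, and let $Z$ have codimension $k\geq2$ in the quadric $q=m$. For $n>15k$ we show that the number of integral points of height at most $T$ which reduce into $Z$ modulo some prime $p\geq M$ is
$O\big(T^{n-2}/(M^{k-1}\log M)+T^{n-1-k+13k(k-1)/n}\big)$, uniformly in $m$. The second exponent cannot be taken below $n-1-k$. We also obtain a power saving for every non-split affine quadric and the optimal bound for split ternary ones. This removes both hypotheses from the theorem of Cao and Huang on arithmetic purity for ternary quadrics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The geometric sieve and arithmetic purity}
Let $q$ be a non-degenerate integral quadratic form in $n\geq3$ variables and let $m\in\BZ$. Write $\CQ:=(q=m)\subset\BA^n_\BZ$, with generic fibre $\BFQ$. For a closed subscheme $\CZ\subset\CQ$ and $T,M\geq2$, put
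$$V(T;M):=\#\{x\in\CQ(\BZ):\|x\|\leq T,\ x\bmod p\in\CZ(\BF_p)\text{ for some prime }p\geq M\}.$$
A \emph{geometric sieve} is an upper bound for $V(T;M)$ when $Z:=\CZ_\BQ$ has codimension $k\geq 2$ in $\BFQ$. It allows one to impose infinitely many congruence conditions on integral points, such as the coprimality of two polynomial values. In affine space, by work of Ekedahl \cite{Ek}, Poonen \cite{Po} and Bhargava \cite{Bh}, the proportion of points to be removed is $O(M^{1-k}+T^{1-k})$ up to logarithms.

We call $\BFQ$ an \emph{affine quadric} if $q$ is indefinite, $m\neq0$ and $\BFQ(\BQ)\neq\varnothing$. We call it \emph{split} if moreover $n=3$ and $-m\det q$ is a square. If there are integral points, their number grows like $T\log T$ in the split case and like $T^{n-2}$ otherwise. Cao and Huang \cite[Theorem 1.6]{CH} proved that
\begin{equation}\label{eq:CH}
V(T;M)\ll\frac{T^{n-2}}{M^{k-1}\log M}+\frac{T^{n-2}}{\sqrt{\log T}}
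\end{equation}
for affine quadrics with $n\geq4$, and for $n=3$ when $\BFQ$ is non-split and $q$ is anisotropic over $\BQ$. They deduced the \emph{arithmetic purity of the Hardy--Littlewood property}, or \APHL: the asymptotic formula of Borovoi and Rudnick \cite{BR} for $\BFQ$ also holds for $\BFQ\smallsetminus Z$ \cite[Theorems 1.4 and 1.5]{CH}. Cao, Huang and Zhang \cite{CHZ} later treated $p$-integral points, under the same restrictions for $n=3$.

For $m=0$, $n\geq5$ and $Z$ a cone, Browning and Heath-Brown \cite[Theorem 1.2]{BH} obtained
\begin{equation}\label{eq:BH}
V(T;M)\ll_\ve \frac{T^{n-2+\ve}}{M\log M}+T^{n-2-\frac1{n-1}+\ve}.
\end{equation}
Here the exponent saved tends to $0$ as $n$ grows. The exact counterpart of Bhargava's estimate, which one may hope for when $n$ is large compared with $k$, is
\begin{equation}\label{eq:ideal}
V(T;M)\ll_\ve\frac{T^{n-2}}{M^{k-1}\log M}+T^{n-1-k+\ve}.
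\end{equation}

\subsection{Results on the geometric sieve}
Our main theorem gives the exponent in \eqref{eq:ideal} up to $O(k^2/n)$. It holds for every signature and is uniform in $m$, so it also covers cones and large spheres.

\begin{theorem}\label{thm:main}
Let $n\geq7$, $2\leq k\leq n-2$ and $D\geq1$. Suppose that $\CZ$ is cut out in $\CQ$ by at most $D$ integral polynomials of degree at most $D$, with coefficients bounded by $T^D$. Suppose that $\dim\CZ_{\BF_p}\leq n-1-k$ for all $p\geq M$.

\emph{(i)} If $n>15k$, then
$$V(T;M)\ll\frac{T^{n-2}}{M^{k-1}\log M}+T^{n-1-k+\frac{13k(k-1)}n}.$$

\emph{(ii)} In all cases,
$$V(T;M)\ll_\ve\frac{T^{n-2}}{M^{k-1}\log M}+T^{n-2-\frac{n-4}{2n+1}+\ve}.$$
The implied constants depend only on $q$, $D$ and, in \emph{(ii)}, on $\ve$.
\end{theorem}

For a fixed $\CZ$ of codimension $k$, the hypotheses hold once $M$ exceeds a constant, and for smaller $M$ the bounds are trivial. Thus in codimension two and for $n\geq31$, the last terms of \eqref{eq:CH} and \eqref{eq:BH} become $T^{n-3+26/n}$.

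\begin{remark}\label{rmk:sharp}
The exponent $n-1-k$ cannot be lowered. Take $n\geq k+6$, the quadric $x_1^2+\dots+x_{n-1}^2-x_n^2=1$, and
$$\CZ=(x_1=\dots=x_{k-1}=x_k^2+x_{k+1}^2=0).$$
There are $\gg T^2/\log T$ pairs for which $x_k^2+x_{k+1}^2$ is a prime in $[T^{3/2},T^2/100]$. By the circle method, each has $\gg T^{n-k-3}$ completions $(x_{k+2},\dots,x_n)$. Hence $V(T;T^{3/2})\gg T^{n-1-k}/\log T$, which exceeds the first term of \eqref{eq:ideal} by a power of $T$.

We do not prove \eqref{eq:ideal} itself for any fixed $n$. The points of height at most $T$ lie on a hypersurface section of degree $O(T^{1-1/(n-1)})$. This limits the degree of useful auxiliary polynomials, and a loss of order $1/n$ appears to be inherent in our method.
\end{remark}

In few variables we have the following complement.

\begin{theorem}\label{thm:few}
Let $\BFQ$ be an affine quadric, let $Z\subset\BFQ$ be closed of codimension $k\geq2$, and let $\CZ$ be its closure in $\CQ$.

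\emph{(i)} If $\BFQ$ is not split, there is $\eta=\eta(\CQ,Z)>0$ such that
$$V(T;M)\ll\frac{T^{n-2}}{M^{k-1}\log M}+T^{n-2-\eta}.$$

\emph{(ii)} If $\BFQ$ is split, then
$$V(T;M)\ll\frac{T\log T}{M\log M}+T.$$
The implied constants depend only on $\CQ$ and $Z$.
\end{theorem}

The term $T$ in (ii) is optimal. On $x_1x_2+x_3^2=1$ with $Z=\{(0,0,1)\}$, the points $(t,0,1)$ show that $V(T;\sqrt T)\gg T$.

\subsection{Results on \APHL}
Cao and Huang \cite[\S1.5]{CH} ask whether each of their two hypotheses for $n=3$ can be dropped. The answer is yes. For $B_f$ a set of finite adelic points, let $N(B_f;T)$ count the $x\in\BFQ(\BQ)\cap B_f$ with $\|x\|\leq T$.

\begin{corollary}\label{co:APHL}
\emph{(i)} Every non-split affine quadric satisfies \APHL, with the density function of Borovoi and Rudnick.

\emph{(ii)} Let $\BFQ$ be split, let $Z,\CZ$ be as in Theorem \ref{thm:few}, and put $\CU:=\CQ\smallsetminus\CZ$. Let $l_0$ be sufficiently divisible and let $B_0\subset\prod_{p\mid l_0}\CU(\BQ_p)$ be compact and open. Then
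$$N\Big(B_0\times\prod_{p\nmid l_0}\CU(\BZ_p);T\Big)=\prod_{p\nmid l_0}\frac{\#\CU(\BF_p)}{\#\CQ(\BF_p)}\cdot N\Big(B_0\times\prod_{p\nmid l_0}\CQ(\BZ_p);T\Big)+o(T\log T).$$
\end{corollary}

\subsection{The strategy}
Primes up to $T^{1-O(k/n)}$ are handled by the circle method. For larger primes, Ekedahl's argument uses lines with about $T$ integral points, and a quadric may contain no line. We write instead $q=q_1(y)+q_2(z)$, so that $\CQ(\BZ)$ is a union of products $\{q_1=a\}\times\{q_2=m-a\}$. On each product we have an incidence problem between points $y$ and fibres $\CZ_z$.

We construct a polynomial vanishing on a random sample of the fibres. Its value at a point with many incidences then has too many prime factors. The sampling is modelled on the degree reduction of Guth and Katz \cite{GK}, and Walsh \cite{Wa} uses Siegel's lemma against divisibility in a similar way.

This argument counts distinct primes, so it needs a nearly sharp bound for the contribution of a single prime of arbitrary size. The elementary bound is too large by a factor $\min(p,T)$, whatever the codimension. We intersect $r$ transversal translates of $\CZ_{\BF_p}$ by products of rational reflections, and so reduce this factor to about its $r$-th root. The count of $r$-tuples is that of K\H ov\'ari, S\'os and Tur\'an \cite{KST}, and the use of translates recalls the dimension estimates of Larsen and Pink \cite{LP}.

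\subsection{Structure of the paper}
Section \ref{se:classes} counts points in residue classes. Section \ref{se:sieve} proves the incidence bound and Section \ref{se:oneprime} the bound for one prime. They are combined in Section \ref{se:main} to prove Theorem \ref{thm:main}. Section \ref{se:few} contains the proofs of Theorem \ref{thm:few} and Corollary \ref{co:APHL}.

\subsection{Notation and conventions}
The letters $p,\ell$ denote primes, and $\ve>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $q$ and $\ve$. We write $\mathrm e(t):=\exp(2\pi it)$, $\langle x,y\rangle:=q(x+y)-q(x)-q(y)$, and
$$\CQ_a(T):=\{x\in\BZ^n:q(x)=a,\ \|x\|\leq T\},$$
where $\|\cdot\|$ is a Euclidean norm. For $n\geq5$ the circle method gives $\#\CQ_a(T)\ll T^{n-2}$, uniformly in $a$.

A constructible set over an algebraically closed field has \emph{bounded complexity} if it is a Boolean combination of $O(1)$ hypersurfaces of degree $O(1)$. Images, closures, smooth loci and their tangent bundles then have bounded complexity, uniformly in the field (cf.\ \cite{DS}). By B\'ezout's theorem, such a subset of $\BA^d$ of dimension $j$ has $O((\#E)^j)$ points in any finite grid $E^d$.

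\section{Integral points in residue classes}\label{se:classes}
In this section $q=\sum a_jx_j^2$ is diagonal. We first record the elementary bound. We then show that most points lie in classes of at most the expected size.

\begin{lemma}\label{le:trivial}
Let $n\geq3$ and $a\in\BZ$.

\emph{(i)} A residue class modulo $l\geq1$ contains $O(T^\ve(1+T/l)^{n-2})$ points of $\CQ_a(T)$.

\emph{(ii)} Let $Y\subset\BA^n_{\overline\BF_p}$ have bounded complexity and dimension at most $n-1-j$. Then $O(T^{n-2+\ve}\min(p,T)^{1-j})$ points of $\CQ_a(T)$ reduce into $Y$.
\end{lemma}
\begin{proof}
Fix $x_3,\dots,x_n$. If $a-\sum_{i\geq3}a_ix_i^2\neq0$, there are $O(T^\ve)$ choices of $(x_1,x_2)$. This quantity vanishes for $O((1+T/l)^{n-3})$ choices of $x_3,\dots,x_n$, each leaving $O(1+T/l)$ choices of $(x_1,x_2)$. This proves (i). For (ii), the ball meets $O(\min(p,T)^{n-1-j})$ classes in $Y$, and we apply (i) to each.
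\end{proof}

\begin{proposition}\label{prop:crowded}
Let $n\geq4$ and $p\leq T$, with $p\nmid2\prod a_j$. Put $\kappa:=C\Lambda T^{n-2}p^{1-n}$, where $C=C(q)$ is large, $\Lambda=\log T$ if $n=4$, and $\Lambda=1$ if $n\geq5$. Call $x\in\BZ^n$ \emph{crowded} if $\|x\|\leq T$, $p\nmid x$, and more than $\kappa$ points of $\CQ_{q(x)}(T)$ are congruent to $x$ modulo $p$. Then there are $O(T^{2+\ve}p^{n-1})$ crowded points in all.
\end{proposition}
\begin{proof}
Put $H:=T/p$ and $w(x):=\exp(-\pi\lfloor x/p\rfloor^2/H^2)$. For a non-zero $\xi\in\{0,\dots,p-1\}^n$, let $r(a,\xi)$ count the points of $\CQ_a(T)$ congruent to $\xi$. Then
$$r(a,\xi)\ll\int_0^1\prod_jS_j(\alpha,\xi_j)\,\mathrm e(-\alpha a)\,d\alpha,\qquad S_j(\alpha,\xi_j):=\sum_{x\equiv\xi_j\,(p)}w(x)\mathrm e(\alpha a_jx^2).$$
The major arcs consist of the points
$$\alpha=\frac b{pc}+\frac\vartheta{p^2},\qquad 1\leq c\leq H,\quad b\bmod pc,\quad(b,c)=1,\quad|\vartheta|\leq\frac1{cH}.$$

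\emph{Major arcs.} Put $c':=c/(c,p)$ and $Y:=1+H^2|\vartheta|\leq2H/c$. With $x=\xi_j+pt$, the phase in $S_j$ is $a_j(pb/c+\vartheta)t^2+\lambda_jt$ plus a constant, where $\lambda_j:=2a_j\xi_j(b/c+\vartheta/p)$. Apply Poisson summation modulo $c'$. The Gauss sums are $O(\sqrt{c'})$. The Gaussian integrals are $A^{-1/2}\exp(-\pi(\lambda_j-h/c')^2/A)$ for $h\in\BZ$, where $A:=H^{-2}-2ia_j\vartheta$. Since $|A|\asymp Y/H^2$ and $\Re(1/A)\asymp H^2/Y^2\gg c^2$, there is $c_0>0$ such that
$$|S_j|\ll\frac H{\sqrt{c'Y}}\sum_{h\in\BZ}\exp\big(-c_0(c\lambda_j-(c,p)h)^2\big).$$
The sum over $h$ is $O(1)$. Integrating over $\vartheta$ and summing over $b$, we see that a given $c$ contributes $O(H^{n-2}p^{-1}\cdot c\,c'^{-n/2})$.

If $p\nmid c$, the factor $c\,c'^{-n/2}$ equals $c^{1-n/2}$. If $p^2\mid c$, it is at most $(c/p^2)^{1-n/2}$. If $p\,\|\,c$, choose $j$ with $\xi_j\neq0$. As $b$ runs over $p$ consecutive integers and $h$ over $\BZ$, the number $2a_j\xi_jb-ph$ runs once over $\BZ$. So the sum over $h$ is $O(1/p)$ on average over $b$, and the factor improves to $c'^{1-n/2}$. In total the major arcs give $O(\Lambda H^{n-2}/p)=O(\Lambda T^{n-2}p^{1-n})$.

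\emph{Minor arcs.} Here Dirichlet's theorem gives $|p\alpha-b/c|\leq1/(cT)$ with $(b,c)=1$ and $H<c\leq T$. The function $x\mapsto w(x)w(x+ph)$ is unimodal. Expanding the square and summing by parts, we get
\begin{align*}
\sum_{\xi_j}|S_j(\alpha,\xi_j)|^2&\ll\sum_{h\in\BZ}e^{-h^2/H^2}\min\big(T,\operatorname{dist}(2a_jp\alpha h,\BZ)^{-1}\big)\\
&\ll(1+H/c)(T+c\log 2c)\ll T\log T.
\end{align*}
By Bessel's inequality, the minor arc integrals $E(a,\xi)$ satisfy $\sum_{a,\xi}|E(a,\xi)|^2\ll T^{n+\ve}$.

If $C$ is large, then $r(a,\xi)>\kappa$ implies $r(a,\xi)\ll|E(a,\xi)|$. The number of crowded points is the sum of these $r(a,\xi)$, so it is $O(T^{n+\ve}/\kappa)$.
\end{proof}

\section{A geometric sieve by interpolation}\label{se:sieve}
We now prove a sieve for an arbitrary set of integral points, on average over a family of subschemes. Fix integers $0\leq e<d$, $\delta\geq1$ and $C\geq1$. Implied constants in this section depend only on them. Let $c\neq0$ be an integer.

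\begin{definition}
A \emph{triangular system of type $e$} in $u_1,\dots,u_d$ consists of polynomials $P_i\in\BZ[u_1,\dots,u_e,u_i]$, for $e<i\leq d$. Each $P_i$ has total degree $\delta$ and coefficients bounded by $T^C$, and its coefficient of $u_i^\delta$ is $c$.

A closed subscheme of $\BA^d_\BZ$ is \emph{triangular of type $e$} if its ideal contains such a system in coordinates $u=\phi y$, where $\phi\in\mathrm{GL}_d(\BZ)$ and the entries of $\phi^{-1}$ are bounded by $T^C$.
\end{definition}

\begin{proposition}\label{prop:sieve}
Let $\ell\leq T$, and let $\CA\subset\BZ^d\cap[-T,T]^d$ have at most $\kappa$ points in each class modulo $\ell$. Let $W$ be a random member of a finite family of triangular schemes of type $e$, and let $\CP$ be a set of primes not dividing $c$. Suppose that $\rho\geq T^{-C}$ and
$$\Pr[y\bmod p\in W(\BF_p)]\leq\rho\qquad(y\in\CA,\ p\in\CP).$$
Then $\beta(y):=\Pr[y\bmod p\in W(\BF_p)\text{ for some }p\in\CP]$ satisfies
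$$\sum_{y\in\CA}\beta(y)\ll\big(\rho\ell\,\#\CA+\kappa\ell^{e+1}\big)(\log T)^2.$$
\end{proposition}
\begin{proof}
After splitting $\CA$ into at most $\kappa$ parts, we may assume $\kappa=1$. Let $K:=\lceil C_1\ell\log T\rceil$, where $C_1$ is a large constant. By a dyadic decomposition, it suffices to show that
\begin{equation}\label{eq:level}
\#\CA_\beta\ll K\ell^e/\beta\quad\text{for }2K\rho\leq\beta\leq1,\qquad\text{where }\CA_\beta:=\{y\in\CA:\beta(y)\geq\beta\}.
\end{equation}

\textbf{Step I: sampling.} Draw $B:=\lceil4K/\beta\rceil$ independent copies $W_1,\dots,W_B$ of $W$. For a fixed $y\in\CA_\beta$, collect primes $p\in\CP$ with $y\bmod p\in W_j(\BF_p)$, taking one new prime from each draw when possible. While fewer than $K$ have been collected, a draw succeeds with probability at least $\beta-K\rho\geq\beta/2$. The expected time to collect $K$ primes is thus at most $2K/\beta$, so $B$ draws suffice with probability at least $1/2$. We can therefore fix $W_1,\dots,W_B$ and $\CA'\subset\CA_\beta$, with $\#\CA'\geq\frac12\#\CA_\beta$, such that each $y\in\CA'$ has $K$ distinct primes of this kind.

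\textbf{Step II: the auxiliary polynomial.} For integer unknowns $t_y$, consider
$$F(X):=\sum_{y\in\CA'}t_y\prod_{i=1}^d\big(1-(X_i-y_i)^{\ell-1}\big).$$
It has degree at most $d\ell$. Since the points are distinct modulo $\ell$, we have $F(y)\equiv t_y\pmod\ell$ for $y\in\CA'$.

Let $(P_i)$ be the triangular system of some $W_j$. By induction on $\nu$, the polynomial $c^\nu u_i^\nu$ is congruent modulo $P_i$ to an integral polynomial in $u_1,\dots,u_e,u_i$ of total degree at most $\nu$, of degree less than $\delta$ in $u_i$, and with coefficients $T^{O(\nu)}$. Hence $c^{d\ell}F$ is congruent modulo $(P_i)_i$ to a remainder with $O(\ell^e)$ coefficients. These are linear forms in the $t_y$, with integer coefficients $T^{O(\ell)}$. The vanishing of all $B$ remainders is a system of $N_0=O(B\ell^e)$ linear equations.

Suppose that $\#\CA'\geq2N_0$. Siegel's lemma gives a solution in coprime integers $t_y$ of size $T^{O(\ell)}$. Choose $y$ with $\ell\nmid t_y$. Then $0<|F(y)|\leq T^{O(\ell)}$, with a constant independent of $C_1$. But $c^{d\ell}F$ lies in the ideal of every $W_j$, so $K$ distinct primes divide $F(y)$ and $|F(y)|\geq2^K$. This is impossible for large $C_1$. Hence $\#\CA'<2N_0$, which proves \eqref{eq:level}.
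\end{proof}

\section{The contribution of one prime}\label{se:oneprime}
The following bound supplies the parameter $\rho$ in Proposition \ref{prop:sieve}. Its exponent does not depend on the degree of $Y$, and there is no restriction on the size of $p$.

\begin{theorem}\label{thm:oneprime}
Let $q$ be diagonal. Let $k\geq2$ and $r\geq1$ be integers such that $b:=n-k(r+1)-5>4k$. Let $a\in\BZ$, and let $Y\subset(q=a)\subset\BA^n_{\overline\BF_p}$ be closed, of bounded complexity and of dimension at most $n-1-k$. Then, with $R:=\min(p,T)$,
$$\#\{x\in\CQ_a(T):x\bmod p\in Y\}\ll T^{n-2+\ve}R^{-k+\frac1r+\frac{2k(k+1)}b},$$
uniformly in $a$ and $p$.
\end{theorem}

We may assume that $R$ is large and, after scaling, that $q$ is primitive and takes positive values. Put $s:=k+1$. Give $Y$ its reduced structure, and let $Y^\circ$ be the set of non-zero points at which it is smooth of dimension $n-s$. By Lemma \ref{le:trivial}, the complement of $Y^\circ$ contributes $O(T^{n-2+\ve}R^{-k})$. It remains to bound the set $\CS$ of points of $\CQ_a(T)$ reducing into $Y^\circ$.

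For $x\in Y^\circ$, let $N_x:=(T_xY)^\perp\subset\overline\BF_p^{\,n}$. This space has dimension $s$ and contains $x$. We use the same letter for an integral vector and its reduction.

\subsection{A supply of reflections}
Write $\sigma_h(x):=x-\langle x,h\rangle h/q(h)$. Fix a basis $u_1,\dots,u_n$ of $\BR^n$ with $q(u_i)=1$, and a small constant $\eta>0$. Fix $v\in\BZ^n$ with $q(v)$ coprime to $2\prod a_j$. Choose a prime $\ell\equiv q(v)\pmod{8\prod a_j}$ such that
$$L:=\sqrt\ell\asymp R^{k/b}.$$
Since $b>4k$, we have $L^4=o(R)$. Put
$$\CH_i:=\{h\in\BZ^n:q(h)=\ell,\ \|h/L-u_i\|\leq\eta\},\qquad\CH:=\bigcup_i\CH_i.$$
The congruence on $\ell$ makes the singular series of $q(h)=\ell$ of order $1$. Thus $\#\CH_i\asymp L^{n-2}$, by the asymptotic formula for representations by a form in at least five variables (see \cite[Theorem 4]{HB}).

For $h\in\CH$, the map $\sigma_h$ has norm $O(1)$ and reduces to an isometry modulo $p$. If $x\in\BZ^n$ and $\ell\mid\langle x,h\rangle$, then $\sigma_hx\in\BZ^n$. In that case we call $h$ \emph{admissible} for $x$. Choose $T'\asymp T$ so that products of at most $s$ of these reflections map the ball of radius $T$ into the ball of radius $T'$.

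\begin{lemma}\label{le:supply}
There is a set $\mathcal E$ of $O(T^{n-2+\ve}R^{-k})$ points with the following property. For $x\in\CQ_a(T')\smallsetminus\mathcal E$ and any non-zero $\nu\in\overline\BF_p^{\,n}$, there are $\gg L^{n-2}/\ell$ vectors $h\in\CH$ which are admissible for $x$ and satisfy $\langle h,\nu\rangle\neq0$.
\end{lemma}
\begin{proof}
As $\eta$ is small, two distinct vectors of $\CH_i$ are independent over $\BQ$, and their $2\times2$ minors are smaller than $\ell$ in absolute value. So they are independent modulo $\ell$. For uniform $x\in\BF_\ell^n$, the events $\langle x,h\rangle=0$, with $h\in\CH_i$, are therefore pairwise independent and of probability $1/\ell$. By Chebyshev's inequality, outside $O(\ell^{n+1}L^{2-n})$ classes $x$ each $\CH_i$ contains at least $\#\CH_i/(2\ell)$ admissible vectors. Let $\mathcal E$ consist of the points of $\CQ_a(T')$ in the exceptional classes. Lemma \ref{le:trivial} gives $\#\mathcal E\ll T^{n-2+\ve}L^{8-n}$, which suffices since $n-8\geq b$.

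The lattice $\{h\in\BZ^n:\langle h,\nu\rangle=0\}$ has index at least $p$. If it misses some $\CH_i$, we are done. Otherwise it contains $n$ independent vectors of length $O(L)$. It then has $O(L^n/p)=o(L^{n-2}/\ell)$ points of length $O(L)$, and we are done again.
\end{proof}

\subsection{Transversality}
For $\hh=(h_1,\dots,h_s)\in(\overline\BF_p^{\,n})^s$ with all $q(h_i)\neq0$, put $\gamma_\hh:=\sigma_{h_s}\cdots\sigma_{h_1}$. Call $\hh$ \emph{generic at} $x\in Y^\circ$ if the linear forms $\langle h_i,\cdot\rangle$ are independent on $N_x$.

\begin{lemma}\label{le:transversal}
Let $y\neq0$ lie in a linear subspace $V\subset\overline\BF_p^{\,n}$. Consider the $\hh$ such that $x:=\gamma_\hh^{-1}y$ lies in $Y^\circ$, $\hh$ is generic at $x$, and $\gamma_\hh N_x\cap V\neq\overline\BF_p\,y$. They form a set of bounded complexity and of dimension at most $sn-n+\dim V+2$.
\end{lemma}
\begin{proof}
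Fix $x\in Y^\circ$ and $\nu\in N_x\smallsetminus\overline\BF_p\,x$. We claim that the differential of $\hh\mapsto(\gamma_\hh x,\gamma_\hh\nu)$ has rank at least $2n-4$ at every $\hh$ generic at $x$.

Write $(h\wedge w)(u):=\langle h,u\rangle w-\langle w,u\rangle h$. The derivative of $\sigma_h$ in the direction $w$ is $-q(h)^{-1}\sigma_h\circ(h\wedge w)$, as one checks for $w=h$ and for $w\perp h$. So the image of $\gamma_\hh^{-1}d\gamma_\hh$ is spanned by the maps $\tilde h_i\wedge w$, where $\tilde h_i:=\sigma_{h_1}\cdots\sigma_{h_{i-1}}h_i$ and $w$ is arbitrary. The $\tilde h_i$ have the same span as the $h_i$. By genericity this span contains vectors $h,h'$ with
$$\langle h,x\rangle=\langle h',\nu\rangle=1,\qquad\langle h,\nu\rangle=\langle h',x\rangle=0.$$
For $w,w'\in\{x,\nu\}^\perp$, the map $h\wedge w+h'\wedge w'$ sends $x$ to $w$ and $\nu$ to $w'$. This proves the claim.

Let $\Sigma$ be the set of triples $(x,\nu,\hh)$ as above with $\gamma_\hh x=y$ and $\gamma_\hh\nu\in V$. Map it to $(x,\nu,\gamma_\hh\nu)$. The image has dimension at most $(n-s)+s+\dim V$. By the claim, the fibres have dimension at most $sn-2n+4$. Hence $\dim\Sigma\leq sn-n+\dim V+4$. The set in the lemma is the projection of $\Sigma$ to $\hh$. The non-empty fibres of this projection have dimension at least $2$, because $\nu$ may be replaced by $\lambda\nu+\lambda'x$ with $\lambda\neq0$.
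\end{proof}

\subsection{Proof of Theorem \ref{thm:oneprime}}
\textbf{Step I: paths.} A \emph{path of length} $j\leq s$ is a tuple $(x,h_1,\dots,h_j)\in\CS\times\CH^j$ such that each $h_i$ is admissible for $\sigma_{h_{i-1}}\cdots\sigma_{h_1}x$, and the forms $\langle h_i,\cdot\rangle$ are independent on $N_x$. Its endpoint is $\sigma_{h_j}\cdots\sigma_{h_1}x\in\CQ_a(T')$. Write the number of such paths as $\pi_jL^{j(n-2)}$.

A path is determined by its endpoint and the $h_i$. So $O(L^{j(n-2)}\#\mathcal E)$ paths end in $\mathcal E$. If $j<s$, every other path has $\gg L^{n-2}/\ell$ extensions: apply Lemma \ref{le:supply} to its endpoint and to a non-zero $\nu\in N_x$ orthogonal to $h_1,\dots,h_j$. Thus $\pi_j\ll\ell\pi_{j+1}+\#\mathcal E$, and
\begin{equation}\label{eq:paths}
\#\CS=\pi_0\ll\ell^s\big(\pi_s+T^{n-2+\ve}R^{-k}\big).
\end{equation}

\textbf{Step II: rich endpoints.} For $y\in\CQ_a(T')$, let $\CD_y\subset\CH^s$ be the set of tuples $\hh$ occurring in paths of length $s$ with endpoint $y$. Put $\rho_y:=L^{-s(n-2)}\#\CD_y$, so that $\pi_s=\sum_y\rho_y$. Call $y$ \emph{rich} if $\rho_y\geq C_2L^{-b}$, where $C_2$ is a large constant. The other $y$ contribute $O(T^{n-2+\ve}R^{-k})$ to $\pi_s$.

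For $\hh\in\CD_y$ put $N(\hh):=\gamma_\hh N_{\gamma_\hh^{-1}y}$. This is the orthogonal complement of the tangent space of $\gamma_\hh Y$ at $y$. Let $V\ni y$ have dimension at most $1+k(r-1)$. By Lemma \ref{le:transversal}, the number of $\hh\in\CD_y$ with $\dim(V+N(\hh))<\dim V+k$ is
$$\ll L^{sn-n+k(r-1)+3}=L^{s(n-2)-b}.$$
If $y$ is rich, this is at most half of $\CD_y$. Starting from $V=\overline\BF_p\,y$ and choosing successively, we obtain at least $(\#\CD_y/2)^r$ tuples $(\hh^1,\dots,\hh^r)\in\CD_y^r$ with $\dim\sum_iN(\hh^i)=1+kr$.

\textbf{Step III: double counting.} Fix $(\hh^1,\dots,\hh^r)\in\CH^{sr}$. Consider the points of $\bigcap_i\gamma_{\hh^i}Y^\circ$ at which the $r$ tangent spaces meet in dimension $n-1-kr$. They form a set of bounded complexity and of dimension at most $n-1-kr$. By Lemma \ref{le:trivial}, the tuple arises in Step II from $O(T^{n-2+\ve}R^{1-kr})$ points $y$. Summing over the $O(L^{sr(n-2)})$ tuples gives
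$$\sum_{y\text{ rich}}\rho_y^r\ll T^{n-2+\ve}R^{1-kr}.$$
H\"older's inequality now yields $\pi_s\ll T^{n-2+\ve}R^{-k+1/r}$. Since $\ell^s\asymp R^{2k(k+1)/b}$, the theorem follows from \eqref{eq:paths}. \qed

\section{The geometric sieve in many variables}\label{se:main}
We now prove Theorem \ref{thm:main}. We may assume that $m\ll T^2$. Since $\#\CQ_m(T)\ll T^{n-2}$, we may also assume that $M$ and $T$ exceed any given constant.

\subsection{Choice of coordinates}
Let $A$ be a fixed non-singular integral matrix and $q'$ an integral form with $q'(Ax)=\lambda q(x)$, where $\lambda$ is a positive integer. Then $A$ maps $\CQ_m(T)$ injectively to points of height $O(T)$ on $q'=\lambda m$, and it is an isomorphism modulo all large primes. We may therefore make any such substitution from a fixed finite list.

\begin{lemma}\label{le:coordinates}
After such a substitution, $q$ is diagonal and, for every ordering of the variables, the ideal of $\CZ$ contains a triangular system of type $n-1-k$. These systems have the same $c$, and $\delta,C=O(1)$.
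\end{lemma}
\begin{proof}
First diagonalise $q$. We have $\dim Z\leq n-1-k$, so the part at infinity $Z_\infty\subset\mathbb P^{n-1}$ of its projective closure misses a general $k$-plane. By Witt's theorem, $\mathrm{SO}(q)$ has a dense orbit on $k$-planes. Hence $gZ_\infty$ misses all coordinate $k$-planes, for $g$ outside a proper closed subset of $\mathrm{SO}(q)$ of bounded complexity. As $\mathrm{SO}(q)(\BQ)$ is Zariski dense, such a $g$ can be found in a finite subset depending only on $q$ and $D$. Apply $g$ and clear denominators.

Let $I$ be a set of $n-1-k$ coordinates and let $i\notin I$. Projection to the coordinates $I\cup\{i\}$ extends to the projective closure of $Z$, and the image misses the point at infinity of the $x_i$-axis. So some polynomial in these coordinates, of bounded degree, vanishes on $Z$ and contains a pure power of $x_i$ in its top degree.

By the effective Nullstellensatz, a bounded power of this polynomial is a combination of the equations of $\CZ$ with cofactors of bounded degree. Normalise the coefficient of the pure power to be $1$. The existence of a relation of this shape is a linear system of bounded size, with integer entries $T^{O(1)}$. Cramer's rule gives a relation over $\BZ$ with coefficients $T^{O(1)}$. Multiplying by integers and by powers of $x_i$ makes $c$ and $\delta$ independent of $(I,i)$.
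\end{proof}

\subsection{Small and intermediate primes}
Let $P\leq T$ and $M\leq p\leq P$. We have $\#\CZ(\BF_p)\ll p^{n-1-k}$, and $O((T/p)^{n-2})$ points of $\CQ_m(T)$ are divisible by $p$. As $k\leq n-2$, Proposition \ref{prop:crowded} shows that $O(T^{n-2}p^{-k}+T^{2+\ve}p^{n-1})$ points reduce into $\CZ(\BF_p)$. Summing over $p$, we get
\begin{equation}\label{eq:medium}
V(T;M)\ll\frac{T^{n-2}}{M^{k-1}\log M}+T^{2+\ve}P^n+V(T;P'),\qquad P':=\max(P,M).
\end{equation}

\subsection{Large primes}
Write $x=(y,z)\in\BZ^{n_1}\times\BZ^{n_2}$ and $q=q_1(y)+q_2(z)$, where $n_1\geq\max(4,k+1)$ and $n_2\geq k+1$. Let $\mu\geq T^{-k}$ have the following property for both $(q_*,n_*)=(q,n)$ and $(q_2,n_2)$.
\begin{itemize}
\item[$(*)$] Let $p\geq P$ and $a\in\BZ$. Let $Y$ be a closed subset of $(q_*=a)$ over $\overline\BF_p$, of bounded complexity and of dimension at most $n_*-1-k$. Then $O(T^{n_*-2+\ve}\mu)$ integral points of height at most $T$ on $q_*=a$ reduce into $Y$.
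\end{itemize}

\begin{proposition}\label{prop:large}
For any sufficiently large prime $\ell$ with $\ell^{n_1+k-2}\ll T^{n_1-2}$,
$$V(T;P')\ll T^{n-2+\ve}\big(\mu\ell+\ell^{1-k}\big).$$
\end{proposition}
\begin{proof}
The $O(\log T)$ primes dividing $c$ contribute $O(T^{n-2+\ve}\mu)$, by $(*)$. Let $\CP$ consist of the other primes $p\geq P'$.

Apply Proposition \ref{prop:crowded} to $q_1$ and $\ell$. The number of $y$ which are crowded or divisible by $\ell$ is
$$\ll T^{2+\ve}\ell^{n_1-1}+(T/\ell)^{n_1}\ll T^{n_1+\ve}\ell^{1-k}.$$
Each has $O(T^{n_2-2+\ve})$ completions $z$, so these $y$ may be discarded. For $|a|\ll T^2$, let $\CA_a$ be the set of remaining $y$ with $q_1(y)=a$. It has $O(T^{n_1-2+\ve}\ell^{1-n_1})$ points in each class modulo $\ell$. Let $\CB_a$ be the set of $z$ with $\|z\|\leq T$ and $q_2(z)=m-a$. Then $\#\CB_a\ll T^{n_2-2+\ve}$.

Suppose that $\CB_a\neq\varnothing$, and let $W=\CZ_z\subset\BA^{n_1}_\BZ$ be the fibre over a uniformly random $z\in\CB_a$. Lemma \ref{le:coordinates}, with the $z$-variables placed first, shows that $W$ is triangular of type $n_1-1-k$. With the $y$-variables placed first, it shows that for $p\in\CP$ the fibre of $\CZ_{\BF_p}$ over any $y$ has dimension at most $n_2-1-k$. By $(*)$, Proposition \ref{prop:sieve} applies with $\rho\asymp T^{n_2-2+\ve}\mu/\#\CB_a$. So the number of pairs in $\CA_a\times\CB_a$ which reduce into $\CZ$ modulo some $p\in\CP$ is
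$$\ll T^{n_2-2+\ve}\big(\mu\ell\,\#\CA_a+T^{n_1-2}\ell^{1-k}\big).$$
Now sum over the $O(T^2)$ values of $a$, using $\sum_a\#\CA_a\ll T^{n_1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(i) Take
$$P:=T^{\frac{n-4}{n+k-1}}\geq T^{1-\frac{k+3}n},\qquad n_1:=\lfloor n/10\rfloor+1,\qquad r:=\lfloor n/(5k)\rfloor.$$
Since $n>15k$, we have $n_1\geq\max(4,k+1)$, $3n/20\leq kr\leq n/5$, and
$$b:=n_2-k(r+1)-5\geq\tfrac7{10}n-4k>\tfrac{13}{30}n>4k.$$
Theorem \ref{thm:oneprime} gives $(*)$ with $\mu=P^{-k+1/r+2k(k+1)/b}$. For $k\geq2$,
$$\frac{k+3}n+\frac1{kr}+\frac{2(k+1)}b\leq\Big(\frac52+\frac{10}3+\frac{90}{13}\Big)\frac kn<12.8\,\frac kn.$$
Choose $\ell\asymp T^{1-12.8k/n}$. Then $\mu\ll\ell^{-k}$ and $\ell\ll P$. Moreover $(n_1-2)/(n_1+k-2)\geq1-10k/n$, so Proposition \ref{prop:large} gives $V(T;P')\ll T^{n-2+\ve}\ell^{1-k}$. Finally $T^2P^n=T^{n-2}P^{1-k}\ll T^{n-2}\ell^{1-k}$. Part (i) follows from \eqref{eq:medium} on taking $\ve$ small.

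(ii) Take $P:=T^{(2n-8)/(2n+1)}$, so that $T^2P^n=T^{n-2}P^{-1/2}$. For the large primes, use Lemma \ref{le:coordinates} and Proposition \ref{prop:large} with $k$ replaced by $2$, with $n_1=4$, and with $\ell\asymp P^{1/2}$. By Lemma \ref{le:trivial}, $(*)$ holds with $\mu=1/P$. Thus $V(T;P')\ll T^{n-2+\ve}P^{-1/2}$, and \eqref{eq:medium} completes the proof. \qed

\section{Affine quadrics in few variables}\label{se:few}
Here $\CQ$ and $Z$ are fixed, and $G:=\mathrm{Spin}(q)$. We use the effective equidistribution theorem of Browning and Gorodnik \cite[\S2]{BG} (see also \cite[Theorem 3.4]{CH} and \cite[\S2]{CHZ}). It implies that for every non-split affine quadric there is $\alpha>0$ such that
\begin{equation}\label{eq:BG}
\#\{x\in\CQ_m(T):x\equiv\xi\bmod p\}\ll T^{n-2}p^{1-n}\qquad(p\leq T^\alpha,\ \xi\in\BF_p^n).
\end{equation}
Theorem \ref{thm:few} is trivial for bounded $M$, so we may again change coordinates.

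\subsection{Proof of Theorem \ref{thm:few} (i)}
Translates of $\CZ$ by an arithmetic group will take the place of the fibres $\CZ_z$. The proof of Lemma \ref{le:coordinates} works for all $n\geq3$, so we assume that $q$ is diagonal and that the ideal of $\CZ$ contains a triangular system of type $n-3$. By \eqref{eq:BG}, the primes $p\leq T^\alpha$ contribute $O(T^{n-2}/(M^{k-1}\log M))$. It remains to bound the set $\CS$ counted by $V(T;T^\alpha)$. Let $L$ be a small power of $T$ and $J$ a small power of $L$.

\textbf{Step I: a covering.} Choose real coordinates with $q=uv+q'(z)$, and let $a_L\in G(\BR)$ act by $(u,v,z)\mapsto(Lu,v/L,z)$. Let $K\subset G(\BR)$ be maximal compact, with Haar probability measure $d\theta$. We use a $K$-invariant Euclidean norm, its balls $B(U)$, and the operator norm.

The group $K$ is transitive on the $(n-2)$-dimensional manifold of real isotropic lines. Every $x\in\CS$ is within $O(1)$ of a non-zero isotropic vector $x'$. If $\theta^{-1}x'$ makes an angle at most $1/L$ with the $u$-axis, then $\|a_L^{-1}\theta^{-1}x\|\ll T/L$. Hence, for some $U\asymp T/L$,
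\begin{equation}\label{eq:cover}
\#\CS\ll L^{n-2}\int_K\#\big(\CS\cap\theta a_LB(U)\big)\,d\theta.
\end{equation}
Let $\Gamma=G(\BZ)$, for a model acting on $\BZ^n$. By reduction theory \cite[\S\S12--13]{Bo}, we can write $\theta a_L=\gamma_\theta s_\theta$, measurably in $\theta$, with $\gamma_\theta\in\Gamma$ and $s_\theta=g\,t\,\omega$. Here $g$ lies in a fixed finite subset of $G(\BQ)$, $t$ in a maximal $\BQ$-split torus, and $\omega$ in a fixed compact set.

\textbf{Step II: the cusps.} Suppose that $\|s_\theta\|>J$. The lattice $s_\theta^{-1}\BZ^n=a_L^{-1}\theta^{-1}\BZ^n$ has a non-zero vector $a_L^{-1}\theta^{-1}w$ of length $O(\|t\|^{-1})=O(1/J)$. It follows that $\|t\|\ll L$, $q(w)=0$ and $\|w\|\ll L$. The $z$-part of $\theta^{-1}w$ is $O(1/J)$, so $\theta^{-1}w$ makes an angle $O(1/(J\|w\|))$ with the $u$-axis or the $v$-axis. By Lemma \ref{le:trivial} (i), these $\theta$ have measure
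$$\ll\sum_{q(w)=0,\ 0<\|w\|\ll L}(J\|w\|)^{2-n}\ll J^{2-n}T^\ve.$$

For such $\theta$, take rational coordinates diagonalising the torus, in which $q=u_1v_1+q''$. The points of $\CQ(\BZ)\cap s_\theta B(U)$ give points of bounded denominator on $\BFQ$ in the box $tB(O(U))$. Its sides lie between $1$ and $O(T)$, and those of the $n-2$ variables of $q''$ have product $O(U^{n-2})$. By the divisor bound, $O(U^{n-2}T^\ve)$ of the points have $u_1v_1\neq0$. Points with $u_1v_1=0$ do not exist if $n=3$, since $\BFQ$ is not split. For $n\geq4$ there are $O(T^{n-3+\ve})=O(U^{n-2})$ of them. So these $\theta$ contribute $O(T^{n-2+\ve}J^{2-n})$ to \eqref{eq:cover}. Let $K_0$ be the set of the other $\theta$. It has measure at least $1/2$.

\textbf{Step III: non-concentration.} We use uniform mixing on congruence quotients (\cite{Cl}, \cite[\S3]{GMO}): there is $\sigma>0$ such that, for right $K$-invariant functions $\varphi,\psi$ of mean zero on $\Gamma(\ell)\backslash G(\BR)$,
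$$\int\varphi(g)\psi(ga_L)\,dg\ll L^{-\sigma}\|\varphi\|_2\|\psi\|_2,$$
uniformly in $\ell$. If $n=4$ and $G$ is a product, this is applied in each factor; both components of $a_L$ have size $\asymp\sqrt L$. We claim that for $\gamma\in\Gamma$ and large $\ell$,
\begin{equation}\label{eq:mix}
\operatorname{meas}\{\theta\in K_0:\gamma_\theta\in\Gamma(\ell)\gamma\}\ll J^{O(1)}\big(\ell^{-\dim G}+L^{-\sigma}\big).
\end{equation}

Let $E$ be this set. Let $\Pi$ be a compact neighbourhood of $1$ in the parabolic subgroup for which $a_L^{-1}\Pi a_L$ stays bounded as $L\to\infty$. By the Iwasawa decomposition, $\operatorname{vol}(E\Pi)\gg\operatorname{meas}E$. Also $E\Pi a_L\subset\Gamma(\ell)\gamma\{\|s\|\leq C_3J\}$ for a constant $C_3$. Let $\psi$ be the indicator function of the latter set in the quotient, where it has volume $O(J^{O(1)})$. Let $\varphi$ be the sum of the $\Gamma(\ell)$-translates of the indicator function of $K\Pi K$. Then $\|\varphi\|_1,\|\varphi\|_2\ll1$ and $\operatorname{meas}E\ll\int\varphi(g)\psi(ga_L)\,dg$. By strong approximation the quotient has volume $\asymp\ell^{\dim G}$. Subtracting the means and applying the mixing bound gives \eqref{eq:mix}.

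Now let $f$ be a member of the triangular system, $p\geq T^\alpha$ and $y\in\CQ(\BZ)$. By transitivity, $g\mapsto f(gy)$ is a non-zero function on $G_{\BF_p}$. Fix monomials $\chi_1,\dots,\chi_N$ in the matrix entries which form a basis of the functions of degree at most $\delta$ on $G$. They remain a basis modulo all large primes. The vectors $(\chi_i(\gamma_\theta))_i$ with $\theta\in K_0$ and $p\mid f(\gamma_\theta y)$ therefore lie in a hyperplane modulo $p$. Their $N\times N$ minors are divisible by $p$ and are $O(L^{2\delta N})$. So the minors vanish, if $L$ is a small enough power of $T$.

These $\gamma_\theta$ thus satisfy a primitive integral linear relation between the $\chi_i$, and lie in $O(\ell^{\dim G-1})$ classes modulo $\ell$. Put $2\tau:=\sigma/(1+\dim G)$ and apply \eqref{eq:mix} with $\ell\asymp L^{2\tau}$. We obtain
$$\operatorname{meas}\{\theta\in K_0:\gamma_\theta y\bmod p\in\CZ(\BF_p)\}\ll J^{O(1)}L^{-2\tau}.$$

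\textbf{Step IV: conclusion.} Apply Proposition \ref{prop:sieve} to $\CA=\CQ_m(JU)$ and $W=\gamma_\theta^{-1}\CZ$, with $\theta$ uniform in $K_0$, $e=n-3$, and a new prime $\ell\asymp L^\tau$. By \eqref{eq:BG} we may take $\kappa\ll(JU)^{n-2}\ell^{1-n}$. It follows that $K_0$ contributes $O(T^{n-2+\ve}J^{O(1)}L^{-\tau})$ to \eqref{eq:cover}. If $J$ is a small enough power of $L$, both this and the bound of Step II save a power of $T$. \qed

\subsection{Proof of Theorem \ref{thm:few} (ii)}
In the split case $q/m$ is equivalent over $\BQ$ to $B^2-4AC$. We may thus count integral binary quadratic forms of a fixed discriminant $\Delta^2\neq0$. Each is a product of two linear forms, with coefficient vectors $v,w\in\BZ^2$ satisfying
$$\det(v,w)=\pm\Delta,\qquad\|v\|\leq\|w\|\ll T/\|v\|.$$
Given $v$, we have $w=w_0+tv$, with $O(1)$ choices of $w_0$ of size $O(\|v\|)$, and with $|t|\ll T/\|v\|^2$.

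The set $Z(\overline\BQ)$ is finite. Let $F$ be a non-zero integral binary form vanishing at the coefficient vectors of all linear factors of its members. For large $p$, reduction into $\CZ(\BF_p)$ forces $p\mid F(v)$ and $p\mid F(w)$. Given $v$, the second condition confines $w$, and hence $t$, to $O(1)$ classes modulo $p$.

The content of $v$ divides $\Delta$, so only $O(1)$ vectors $v$ have $F(v)=0$. They contribute $O(T)$. Let $\alpha$ be the exponent in \eqref{eq:BG} for the quaternary quadrics $\det=\pm\Delta$. For any other $v$, the integer $F(v)$ has $O(1)$ prime factors $p>\|v\|^\alpha$. These contribute
$$\ll\sum_{0<\|v\|\ll\sqrt T}\big(1+T\|v\|^{-2-\alpha}\big)\ll T.$$

For the remaining primes, fix a dyadic range $\|v\|\asymp R\ll\sqrt T$, a prime $p\geq M$ with $p\ll R^\alpha$, and $t$. Then $(v,w_0)$ is a point of size $O(R)$ on $\det=\pm\Delta$, lying in one of $O(p)$ classes modulo $p$. By \eqref{eq:BG} there are $O(R^2/p^2)$ such points. Summing over the $O(T/R^2)$ values of $t$, over $p$, and over the $O(\log T)$ ranges gives $O(T\log T/(M\log M))$. \qed

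\subsection{Proof of Corollary \ref{co:APHL}}
(i) By \cite[Theorem 3.1 and Corollary 3.5]{CH}, it suffices that on each quadric $q=a^2m$ one has $V(T;M)\ll(f_1(M)+f_2(T))T^{n-2}$, with $f_1,f_2$ tending to $0$. Theorem \ref{thm:few} (i) gives this.

(ii) Let $\mathcal O$ be the set of rational points in $B_0\times\prod_{p\nmid l_0}\CQ(\BZ_p)$. It has bounded denominators. It is stable under a torsion-free congruence subgroup $\Gamma\subset G(\BQ)$ whose level divides a power of $l_0$, and it consists of finitely many $\Gamma$-orbits \cite[\S9]{Bo}. The action is free, because the stabilisers in $G$ are split tori.

Let $l$ be square-free and prime to $l_0$. Each $\Gamma$-orbit splits into $\Gamma(l)$-orbits indexed by $\Gamma/\Gamma(l)=G(\BZ/l)$. By Oh and Shah \cite[Theorem 1.2]{OS}, each of these has $\sim c_lT\log T$ points of norm at most $T$, where $c_l$ depends only on the quadric, the norm and the covolume of $\Gamma(l)$. By Lang's theorem, $G(\BZ/l)$ is transitive on $\CQ(\BZ/l)$. Hence $\mathcal O$ is equidistributed in $\CQ(\BZ/l)$.

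Take $l$ to be the product of the primes $p<M$ not dividing $l_0$. The points of $\mathcal O$ avoiding $\CZ$ modulo these primes have relative density $\prod_{p\mid l}\#\CU(\BF_p)/\#\CQ(\BF_p)$. By Theorem \ref{thm:few} (ii), applied after clearing denominators, the primes $p\geq M$ remove $O(T\log T/M+T)$ further points. Let $T\to\infty$ and then $M\to\infty$. \qed

\end{document}
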